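\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Sym-Noetherianity via differential algebra]
{Sym-Noetherianity for powers of GL-varieties\\ via differential algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiu, Danelon, Draisma, Eggermont and Farooq proved that, in
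characteristic zero, a countable power of a $\GL$-variety is
topologically Noetherian under the product of the infinite symmetric
group and the infinite general linear group. We give a short proof of
their theorem. The general linear group is replaced by finitely many
commuting derivations, and the symmetric group is handled by a chain
argument on generic fibres. No earlier Noetherianity theorem for either
group is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two kinds of Noetherianity up to symmetry}
A space with an action of a group $G$ is \emph{topologically
$G$-Noetherian} if its $G$-stable closed subsets satisfy the descending
chain condition. There are two basic sources of such spaces. The
countable power $Z^\NN$ of a finite-dimensional variety is Noetherian
for the infinite symmetric group $\Sym$ \cite{Coh67,Coh87,AH07,HS12},
and a $\GL$-variety is Noetherian for the infinite general linear group
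$\GL$ \cite{Dra19}.

\subsection{The result: Noetherianity for both groups at once}
The following common generalisation is due to Chiu, Danelon, Draisma,
Eggermont and Farooq \cite[Theorem 1.1]{CDDEF25}. The purpose of this
paper is to give a simpler proof of it.

\begin{thm}[Main Theorem]\label{thm:main}
For every $\GL$-variety $Z$ over a field of characteristic zero, the
$\Sym\times\GL$-stable closed subvarieties of $Z^\NN$ satisfy the
descending chain condition. Each of them is the zero set of finitely
many $\Sym\times\GL$-orbits of polynomials.
\end{thm}

The starting point is that very little of $\GL$ is needed.

\begin{ex}\label{ex:matrices}
Let $Z$ be the space of infinite matrices $(x_{ij})_{i,j\geq0}$, with
$\GL$ acting by congruence. The formulas
\[
\partial_1x_{ij}=x_{i+1,j}+x_{i,j+1},\qquad
\partial_2x_{ij}=x_{i+2,j}+x_{i,j+2}
\]
define commuting derivations of the coordinate ring. On any given
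polynomial they agree with elements of the Lie algebra of $\GL$, so they
preserve all $\GL$-stable ideals. If we write $t_1^it_2^j$ for $x_{ij}$,
then they act on the coordinates as multiplication by $t_1+t_2$ and by
$t_1^2+t_2^2$. Hence every $x_{ij}$ is a linear combination of
derivatives of $x_{00}$ and $x_{10}$; for instance,
$2x_{11}=(\partial_1^2-\partial_2)x_{00}$. As a differential algebra,
the coordinate ring has just two generators.
\end{ex}

The same device works for all $\GL$-varieties
(Lemma~\ref{lm:powersums}). In particular, the characteristic-zero case
of Draisma's theorem \cite{Dra19} follows from the classical basis
theorem of Ritt and Raudenbush for radical differential ideals.

\subsection{A generalisation: Sym-Noetherianity for differential algebras}
In the same way, the Main Theorem will follow from a symmetric version
of that basis theorem.

\begin{thm}\label{thm:diff}
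Let $K$ be a field of characteristic zero with finitely many commuting
derivations, and let $B$ be a differentially finitely generated
$K$-algebra. Then the $\Sym$-stable radical differential ideals of
$B^{\otimes\NN}$ satisfy the ascending chain condition.
\end{thm}

The idea is as follows. Given a $\Sym$-stable variety of sequences
$(z_1,z_2,\ldots)$, choose $z_1,\ldots,z_n$ generically and let $W$ be
the variety of possible values of $z_{n+1}$. If the remaining entries
cannot be chosen independently in $W$, then fixing some more entries
makes $W$ strictly smaller. This can happen only finitely often. So
eventually the fibre is $W^\NN$, and is described by equations in
$n+1$ entries at a time. Generic flatness extends this description to a
nonempty open set, and that suffices.

\subsection{Relation to existing literature}
The proof in \cite{CDDEF25} works with varieties over the categories
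$(\mathbf{FI^{op}})^k\times\mathbf{Vec}$ for all $k$ at once. It covers
closed subvarieties by smaller varieties of product type, using
partition morphisms and four well-founded orders. It invokes Draisma's
theorem, and it also iterates the argument behind the Embedding Theorem
of \cite{BDES23}. The proof below uses none of these, and it involves
only one copy of $\Sym$. The versions with several copies are recovered
afterwards, in Corollary~\ref{cor:several} and Remark~\ref{re:FI}.
Danelon's extension to the orthogonal and symplectic groups \cite{Dan26}
takes the Main Theorem as an input.

Several of our ingredients have a history. Section~\ref{sec:setup} is
classical differential algebra, due to Ritt, Raudenbush and Kolchin
\cite{Rau34,Rit50,Kol73}; we include the proofs to show that no
difficulty is hidden there. Lemma~\ref{lm:criterion} is the usual
maximal counterexample argument \cite[Chapter 0, \S9]{Kol73} with a
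group action added, and the flatness in Lemma~\ref{lm:ritt} is a variant
of Tressl's structure theorem \cite{Tre02}. The idea that a symmetric
variety becomes a fibre power after one fixes finitely many entries and
localises comes from the finite-dimensional work of Draisma, Eggermont
and Farooq \cite{DEF22}, and it also underlies \cite{CDDEF25}.
Le\'on S\'anchez and Sierra \cite{LS20} adapted the methods of
differential algebra to radical Poisson ideals. Feigin, Kanel-Belov and
Khoroshkin \cite{FKK22} used multiplication by symmetric polynomials on
$K[t]^{\otimes e}$ to prove Noetherianity of modules over Lie algebras
of vector fields. We are not aware of an earlier source for
Theorem~\ref{thm:diff}, or for the reduction of $\GL$-Noetherianity to
the Ritt--Raudenbush theorem.

\subsection{Organisation of this paper}
Section~\ref{sec:setup} develops the differential algebra that we need.
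Section~\ref{sec:core} contains the core of the argument, the Fibre
Power Theorem~\ref{thm:core}. In Section~\ref{sec:proof} we deduce
Theorem~\ref{thm:diff} and then the Main Theorem. The group $\GL$ plays
a role only in that last section.

\subsection{Notation and conventions}\label{ssec:notation}
\begin{itemize}
\item All rings are commutative $\QQ$-algebras, $K$ is a field, and
$\NN=\{1,2,\ldots\}$.
\item $\Sym$ is the group of permutations of $\NN$ that move finitely
many elements. It permutes the factors of
$B^{\otimes\NN}\coloneqq\varinjlim_nB^{\otimes n}$ for any $K$-algebra
$B$.
\item $\GL=\bigcup_n\GL_n(K)$ acts on $V=\bigcup_nK^n$. A
\emph{$\GL$-variety} is the spectrum of a reduced $\GL$-equivariant
quotient of the symmetric algebra on a finite sum
$V^{\otimes e_1}\oplus\cdots\oplus V^{\otimes e_r}$, with all
$e_i\geq0$. This agrees with the definition in \cite{BDES23,CDDEF25},
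because in characteristic zero each polynomial representation of finite
length is a direct summand of such a sum. Closed subvarieties are
reduced.
\item Besides the elementary properties of localisation and flatness, we
use the following facts. In a reduced ring the minimal primes intersect
in zero, and the localisation at a minimal prime is a field. A reduced
algebra over a field of characteristic zero remains reduced after any
field extension. Every subset of $\ZZ_{\geq0}^d$ has finitely many
minimal elements in the componentwise order (Dickson's lemma).
\end{itemize}

\section{Differential rings}\label{sec:setup}

\subsection{Ideals and points}
Fix $d\geq1$. A \emph{differential ring} is a ring with commuting
derivations $\partial_1,\ldots,\partial_d$. For $\alpha\in\ZZ_{\geq0}^d$
we write
$\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_d^{\alpha_d}$. An
ideal is \emph{differential} if it is stable under all $\partial_k$, and
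a homomorphism is \emph{differential} if it commutes with them. The
derivations extend to localisations and tensor products by the Leibniz
rule. A differential $A$-algebra is \emph{differentially finitely
generated} if it is generated as an $A$-algebra by the derivatives
$\partial^\alpha y_i$ of finitely many elements $y_i$.

\begin{de}
A \emph{point} of a differential ring $R$ is a differential homomorphism
$x\colon R\to\Omega$ to some differential field. It \emph{vanishes} on
$F\subseteq R$ if $F\subseteq\ker x$. We write $\gen F$ for the smallest
radical differential ideal containing $F$.
\end{de}

\begin{lm}\label{lm:null}
An element $f\in R$ lies in $\gen F$ if and only if $x(f)=0$ for all
points $x$ that vanish on $F$.
\end{lm}

\begin{proof}
The kernel of a point is a radical differential ideal, which gives
``only if''. If $f\notin\gen F$, then some minimal prime $\fp$ of the
reduced ring $R/\gen F$ does not contain the image of $f$. The point
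$R\to(R/\gen F)_\fp$ vanishes on $F$ but not on $f$.
\end{proof}

We will use this lemma without further mention.

\subsection{A criterion for finite generation}
Let a group $G$ act on $R$ by differential automorphisms. A
\emph{$G$-ideal} is a $G$-stable radical differential ideal. It is
\emph{finitely generated} if it equals $\gen{GF}$ for a finite set $F$.
Directed unions of $G$-ideals are $G$-ideals. So if all $G$-ideals are
finitely generated, then they satisfy the ascending chain condition.

\begin{lm}\label{lm:criterion}
Suppose that for every proper $G$-ideal $I$ there are an
$h\in R\setminus I$ and a finite $F\subseteq I$ with
$hI\subseteq\gen{GF}$. Then all $G$-ideals are finitely generated. If
$G$ is trivial, then the hypothesis is needed only for prime $I$.
\end{lm}

\begin{proof}
Otherwise Zorn's lemma gives a $G$-ideal $I$ that is maximal among those
that are not finitely generated. It is proper, since $R=\gen1$. For
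$a\notin I$, the $G$-ideal $\gen{I\cup Ga}$ is finitely generated, and
it is the directed union of the $\gen{GE\cup Ga}$ with $E\subseteq I$
finite. Hence there is a finite $E_a\subseteq I$ with
$I\subseteq\gen{GE_a\cup Ga}$.

If $G$ is trivial, then $I$ is prime: from $ab\in I$ and $a,b\notin I$
we would get $I=\gen{E_a\cup E_b\cup\{ab\}}$, since a point that
vanishes on $ab$ vanishes on $a$ or on $b$. So in either case the
hypothesis provides $h$ and $F$ for $I$.

Let $x$ be a point that vanishes on $G(E_h\cup F)$. If $x$ vanishes on
$Gh$, then it vanishes on $I$ by the choice of $E_h$. If $x(gh)\neq0$
for some $g\in G$, then $x$ vanishes on $I$ because
$(gh)I=g(hI)\subseteq\gen{GF}$. Thus $I=\gen{G(E_h\cup F)}$, a
contradiction.
\end{proof}

\subsection{Prime ideals and the basis theorem}

\begin{lm}\label{lm:ritt}
Let $A$ be a differential domain, $D$ a differentially finitely
generated $A$-algebra, and $\fq$ a prime differential ideal of $D$ whose
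preimage in $A$ is zero. Then there are an $h\in D\setminus\fq$ and a
finite $F\subseteq\fq$ such that
\begin{enumerate}
\item $h\fq\subseteq\gen F$; and
\item $(D/\fq)[1/h]$ is flat over $A$.
\end{enumerate}
\end{lm}

\begin{proof}
By pulling $\fq$ back along a surjection, we may assume that $D$ is the
polynomial ring over $A$ in variables $\partial^\alpha y_i$, where
$\alpha\in\ZZ_{\geq0}^d$ and $1\leq i\leq r$. List these variables as
$u_1<u_2<\cdots$ according to the lexicographic order on
$(|\alpha|,\alpha,i)$. Then $u<\partial_ku$, and $u<v$ implies
$\partial_ku<\partial_kv$. Set $D_n\coloneqq A[u_1,\ldots,u_n]$ and let
$\bar D_n$ be its image in $D/\fq$, so that $\bar D_0=A$.

Call $u_n$ a \emph{leader} if its image is algebraic over the fraction
field of $\bar D_{n-1}$, say of degree $e$. A \emph{minimal equation}
for $u_n$ is then an $f\in\fq\cap D_n$ of degree $e$ in $u_n$ whose
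leading coefficient lies in $D_{n-1}\setminus\fq$. One is obtained by
clearing denominators in the minimal polynomial. As the characteristic
is zero, $s\coloneqq\partial f/\partial u_n$ is not in $\fq$. For
$\alpha\neq0$ the chain rule gives
\[
\partial^\alpha f=s\cdot\partial^\alpha u_n+
(\text{a polynomial in variables smaller than }\partial^\alpha u_n).
\]
So $\partial^\alpha u_n$ is a leader too, and $\partial^\alpha f$ is a
minimal equation for it, with leading coefficient $s$.

By Dickson's lemma, all leaders are derivatives of finitely many
leaders. Let $F$ consist of one minimal equation for each of the latter.
Then every leader $u_n$ has a minimal equation $f_n$ of the form
$\partial^\alpha f$ with $f\in F$, and the leading coefficients $c_n$ of
these $f_n$ take only finitely many values. If $u_n$ is not a leader,
set $f_n\coloneqq0$ and $c_n\coloneqq1$. Let $h$ be the product of the
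distinct values of the $c_n$. For every $n\geq1$ we have
\begin{equation}\label{eq:step}
\bar D_n[1/c_n]=\bar D_{n-1}[1/c_n][u_n]/(f_n);
\end{equation}
for a leader this follows by division with remainder by $f_n$.

By \eqref{eq:step} and induction on $n$, the set $\fq\cap D_n$ lies in
the ideal of $D[1/h]$ generated by $f_1,\ldots,f_n$. So each element of
$\fq$, multiplied by a power of $h$, lies in $\gen F$. Since $\gen F$ is
radical, (1) follows. Also by \eqref{eq:step}, the ring
$\bar D_n[1/c_n]$ is a free module over $\bar D_{n-1}[1/c_n]$. By
induction, all $\bar D_n[1/(c_1\cdots c_n)]$ are flat over $A$, and
hence so is their increasing union $(D/\fq)[1/h]$.
\end{proof}

\begin{cor}[Ritt--Raudenbush]\label{cor:RR}
In a differentially finitely generated algebra over a differential
field, every radical differential ideal equals $\gen F$ for some finite
$F$, and these ideals satisfy the ascending chain condition.
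\end{cor}

\begin{proof}
Combine Lemma~\ref{lm:ritt}(1) with Lemma~\ref{lm:criterion} for the
trivial group.
\end{proof}

\section{Symmetric varieties are generically fibre powers}\label{sec:core}

\subsection{The Fibre Power Theorem}
In this section $K$ is a differential field and $B$ is a nonzero
differentially finitely generated $K$-algebra. Set
$R_n\coloneqq B^{\otimes n}$ and $R\coloneqq B^{\otimes\NN}=\bigcup_nR_n$.
We fix a proper $\Sym$-ideal $I$ of $R$ and write
\[
I_n\coloneqq I\cap R_n,\qquad A_n\coloneqq R_n/I_n .
\]
Thus $K=A_0\subseteq A_1\subseteq\cdots$ are reduced differential rings.

\begin{thm}[Fibre Power Theorem]\label{thm:core}
There are an $n\geq0$ and an $h\in R_n\setminus I$ such that
$hI\subseteq\gen{\Sym\cdot I_{n+1}}$.
\end{thm}

\begin{ex}
Consider the variety of sequences of vectors $(z_1,z_2,\ldots)$ that
span a space of dimension at most $n$, and let $h$ be an $n\times n$
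minor of $(z_1,\ldots,z_n)$. Where $h\neq0$, a sequence belongs to the
variety precisely when each later $z_j$ lies in the span of
$z_1,\ldots,z_n$. Each of these conditions involves only $n+1$ entries.
\end{ex}

\subsection{A key proposition}
Given $n\geq0$, let $\tau_j\in\Sym$ interchange $n+1$ and $n+j$, where
$\tau_1$ is the identity. It fixes $R_n$ and preserves $I$, so it
induces an $A_n$-algebra homomorphism $A_{n+1}\to A_{n+j}$. For $m\geq1$
we obtain a map
\[
\mu_{n,m}\colon
\underbrace{A_{n+1}\otimes_{A_n}\cdots\otimes_{A_n}A_{n+1}}_{m\text{ factors}}
\longrightarrow A_{n+m},\qquad
a_1\otimes\cdots\otimes a_m\longmapsto\tau_1(a_1)\cdots\tau_m(a_m).
\]
Its domain is the quotient of $R_{n+m}$ by the ideal generated by
$\tau_1I_{n+1},\ldots,\tau_mI_{n+1}$, and in these terms $\mu_{n,m}$ is
the natural surjection onto $R_{n+m}/I_{n+m}$. The next proposition is
therefore Theorem~\ref{thm:core} over a generic point.

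\begin{prop}\label{prop:generic}
There are an $n\geq0$ and a minimal prime $\fp$ of $A_n$ such that, for
all $m\geq1$, the map $\mu_{n,m}$ becomes injective after localising
at $\fp$.
\end{prop}

\begin{proof}
To any pair $(n,\fp)$, with $\fp$ a minimal prime of $A_n$, we attach
\begin{itemize}
\item the differential field $L\coloneqq(A_n)_\fp$;
\item the reduced $L$-algebras
$C_m\coloneqq(A_n\setminus\fp)^{-1}A_{n+m}$ for $m\geq1$; and
\item the kernel $J$ of the surjection $L\otimes_KB\to C_1$ that puts
$B$ in position $n+1$.
\end{itemize}
Note that $J$ is a radical differential ideal. We claim that if
$(n,\fp)$ does not have the required property, then there is another
pair whose data $L',C_m',J'$ satisfy
\begin{equation}\label{eq:grow}
L\subseteq L'\quad\text{and}\quad L'\otimes_LJ\subsetneq J'.
\end{equation}

Indeed, after localising at $\fp$, the map $\mu_{n,m+1}$ is the
composite of $\mu_{n,m}\otimes\mathrm{id}_{C_1}$ with
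\[
\nu_m\colon C_m\otimes_LC_1\to C_{m+1},\qquad
a\otimes c\mapsto a\,\tau_{m+1}(c).
\]
Since $\mu_{n,1}$ is the identity, some $\nu_m$ is not injective. Take
$z=\sum_ia_i\otimes c_i$ in its kernel, with the $c_i$ linearly
independent over $L$ and $a_1\neq0$. As $C_m$ is reduced, it has a
minimal prime that does not contain $a_1$. The preimage $\fp'$ of this
prime in $A_{n+m}$ is again minimal, and our new pair is $(n+m,\fp')$.
Its field $L'$ is the localisation of $C_m$ at the chosen prime, so $L'$
is a differential extension of $L$ in which $a_1$ is nonzero. Localising
the $C_m$-linear map $\nu_m$ at that prime gives
\[
(L'\otimes_KB)/(L'\otimes_LJ)=L'\otimes_LC_1\longrightarrow
C_1'=(L'\otimes_KB)/J'.
\]
This map is induced by the identity of $L'\otimes_KB$, because
$\tau_{m+1}$ takes position $n+1$ to position $n+m+1$. Its kernel
contains the image of $z$, which is nonzero. This proves
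\eqref{eq:grow}.

Now suppose that no pair has the required property. Starting from $n=0$
and $\fp=0$, we obtain differential fields
$L_1\subseteq L_2\subseteq\cdots$ and ideals $J_i$, each related to the
next as in \eqref{eq:grow}. Set $\Omega\coloneqq\bigcup_iL_i$. The
differential ideals $\Omega\otimes_{L_i}J_i$ of $\Omega\otimes_KB$ form
a strictly increasing chain. They are radical, since the characteristic
is zero. This contradicts Corollary~\ref{cor:RR}.
\end{proof}

\subsection{From the generic point to an open set}
In the following lemma it is essential that $h$ does not depend on $m$.

\begin{lm}\label{lm:spread}
Let $D$ be a differentially finitely generated $K$-algebra,
$A\subseteq D$ a differential $K$-subalgebra, and $\fp$ a minimal prime
of $A$. There is an $h\in A\setminus\fp$ with the following property.
For every $m\geq1$, if an element $f$ of the $m$-fold tensor product
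$T=D\otimes_A\cdots\otimes_AD$ is annihilated by an element of
$A\setminus\fp$, then all points of $T$ vanish on $hf$.
\end{lm}

\begin{proof}
Call a point of $D$ \emph{flat} if, as a ring homomorphism, it factors
through a $D$-algebra $E$ such that $\fp E=0$ and $E$ is flat over
$A/\fp$. We claim that for each radical differential ideal $\fq$ of $D$
there is an $h\in A\setminus\fp$ such that every point vanishing on
$\fq$ but not on $h$ is flat.

If not, then by Corollary~\ref{cor:RR} there is a maximal counterexample
$\fq$. It contains no element of $A\setminus\fp$, since such an element
would serve as $h$; in particular, it is proper. It is also prime: if
$ab\in\fq$ with $a,b\notin\fq$, then the product of the elements $h$ for
$\gen{\fq\cup\{a\}}$ and $\gen{\fq\cup\{b\}}$ would serve for $\fq$. So
$\fq\cap A$ is a prime contained in $\fp$, and hence equals $\fp$. By
Lemma~\ref{lm:ritt}(2), applied to $A/\fp\subseteq D/\fq$ and the zero
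ideal, there is a $g\in D\setminus\fq$ such that $(D/\fq)[1/g]$ is flat
over $A/\fp$. All points vanishing on $\fq$ but not on $g$ are therefore
flat. So the element $h$ for $\gen{\fq\cup\{g\}}$ serves for $\fq$, a
contradiction.

Take $h$ from the claim for $\fq=\gen0$, and let $x$ be a point of $T$
with $x(h)\neq0$. Its restrictions to the $m$ factors are flat points of
$D$; let $E_1,\ldots,E_m$ be algebras as in the definition. Then $x$
factors through $E_1\otimes_A\cdots\otimes_AE_m$. This is a tensor
product of flat $A/\fp$-modules, so it is flat, and hence torsion-free,
over $A/\fp$. Thus $f$ maps to zero in it, and $x(f)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

\begin{proof}
Take $n$ and $\fp$ from Proposition~\ref{prop:generic}. Apply
Lemma~\ref{lm:spread} to $A_n\subseteq A_{n+1}$ and $\fp$, and lift the
resulting element to $h\in R_n\setminus I$. Let $f\in I$, say
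$f\in I_{n+m}$ with $m\geq1$, and let $T$ be the domain of $\mu_{n,m}$.
The image of $f$ in $T$ lies in the kernel of $\mu_{n,m}$, so by the
proposition it is annihilated by an element of $A_n\setminus\fp$. Any
point of $R$ that vanishes on $\Sym\cdot I_{n+1}$ induces a point of
$T$, and hence vanishes on $hf$ by the lemma. Therefore
$hf\in\gen{\Sym\cdot I_{n+1}}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We begin with the differential statement.

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
We may assume that $B\neq0$. Let $I$ be a proper $\Sym$-ideal of
$B^{\otimes\NN}$, and take $n$ and $h$ from Theorem~\ref{thm:core}. By
Corollary~\ref{cor:RR}, the radical differential ideal $I_{n+1}$ of
$R_{n+1}$ is generated as such by a finite set $F$. Then
$hI\subseteq\gen{\Sym\cdot F}$. By Lemma~\ref{lm:criterion}, all
$\Sym$-ideals are finitely generated, so they satisfy the ascending
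chain condition.
\end{proof}

It remains to extend Example~\ref{ex:matrices} to arbitrary tensors.
Let $B$ be the symmetric algebra on
$V^{\otimes e_1}\oplus\cdots\oplus V^{\otimes e_r}$, set
$d\coloneqq\max\{1,e_1,\ldots,e_r\}$, and give $K$ the zero derivations.
Every linear map $\xi\colon V\to V$ acts on the tensor powers of $V$ by
the Leibniz rule, and so defines a $K$-linear derivation $\partial_\xi$
of $B$ and of $B^{\otimes\NN}$. Identify $V$ with $K[t]$ by naming its
standard basis $1,t,t^2,\ldots$, and for $k=1,\ldots,d$ let $\partial_k$
be the derivation defined by multiplication by $t^k$.

\begin{lm}\label{lm:powersums}
The derivations $\partial_1,\ldots,\partial_d$ commute, and they make
$B$ a differentially finitely generated $K$-algebra. Every $\GL$-stable
ideal of $B^{\otimes\NN}$ is differential.
\end{lm}

\begin{proof}
On $V^{\otimes e}=K[t_1,\ldots,t_e]$, the operator $\partial_k$ is
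multiplication by the power sum $p_k=t_1^k+\cdots+t_e^k$. So the
$\partial_k$ commute on generators of $B$, and hence on $B$. By Newton's
identities, $K[p_1,\ldots,p_e]$ contains the coefficients of the monic
polynomial with roots $t_1,\ldots,t_e$. Thus $K[t_1,\ldots,t_e]$ is a
finitely generated module over $K[p_1,\ldots,p_e]$. It follows that each
$V^{\otimes e_i}$ is spanned by the derivatives of finitely many
elements, which proves the first assertion.

Let $f$ be an element of a $\GL$-stable ideal $I$, and fix $k$. Choose
$N$ such that $f$ involves only tensors in the basis vectors
$1,t,\ldots,t^{N-1}$. Define $\xi(t^i)\coloneqq t^{i+k}$ for $i<N$ and
$\xi(t^i)\coloneqq0$ for $i\geq N$, so that $\partial_\xi f=\partial_kf$.
For all $s\in K$ the unipotent map $1+s\xi$ lies in $\GL$, and hence
\[
(1+s\xi)\cdot f=f+s\,\partial_\xi f+s^2(\cdots)\in I.
\]
This expression is a polynomial in $s$. Since $K$ is infinite, all its
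coefficients lie in $I$. In particular, $\partial_kf\in I$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The coordinate ring of $Z$ is an equivariant quotient of an algebra $B$
as above, so that of $Z^\NN$ is an equivariant quotient of
$B^{\otimes\NN}$. A $\Sym\times\GL$-stable closed subvariety of $Z^\NN$
is determined by its vanishing ideal in $B^{\otimes\NN}$. This ideal is
radical and $\Sym\times\GL$-stable, and by Lemma~\ref{lm:powersums} it
is differential. Hence Theorem~\ref{thm:diff} gives the descending chain
condition. If some stable closed subvariety were not the zero set of
finitely many orbits, then imposing orbits of its equations one at a
time would produce an infinite strictly descending chain.
\end{proof}

Finally, we recover the two further Noetherianity statements of
\cite{CDDEF25}.

\begin{cor}\label{cor:several}
For $\GL$-varieties $Z_1,\ldots,Z_k$ over $K$, the product
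$Z_1^\NN\times\cdots\times Z_k^\NN$ is topologically
$\Sym^k\times\GL$-Noetherian.
\end{cor}

\begin{proof}
The product equals $(Z_1\times\cdots\times Z_k)^\NN$, and a subset that
is stable under $\Sym^k$ is stable under the diagonal copy of $\Sym$.
\end{proof}

\begin{re}\label{re:FI}
The functorial version \cite[Theorem 4.1]{CDDEF25} also follows. Since
varieties of product type embed into products of polynomial functors, it
amounts to the following. Let $Z_0,\ldots,Z_k$ be the affine spaces
associated to polynomial functors. Consider families $X$ of $\GL$-stable
closed subvarieties
\[
X(S_1,\ldots,S_k)\subseteq Z_0\times Z_1^{S_1}\times\cdots\times Z_k^{S_k},
\]
indexed by finite sets $S_i\subseteq\NN$ and compatible with the
projections induced by injections. Then these families satisfy the
descending chain condition.

To see this, let
$\widehat X\subseteq\bigl(Z_0\times\prod_{i=1}^k(\bA^1\times Z_i)\bigr)^\NN$
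consist of the sequences $(y_j,(\epsilon_{ij},z_{ij})_i)_{j\in\NN}$ in
which all $y_j$ are equal, and which satisfy
$(y_1,(z_{ij})_{i,\,j\in S_i})\in X(S_1,\ldots,S_k)$ whenever
$\prod_i\prod_{j\in S_i}\epsilon_{ij}\neq0$. This set is closed and
$\Sym\times\GL$-stable. A tuple lies in $X(S_1,\ldots,S_k)$ precisely
when it extends to an element of $\widehat X$ with $\epsilon_{ij}=1$ for
$j\in S_i$ and $\epsilon_{ij}=0$ otherwise. So $X\mapsto\widehat X$ is
injective and preserves inclusions, and the Main Theorem applies.
\end{re}

\end{document}
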